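\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\im}{\operatorname{Im}}

\title{Semicircle law and fluctuations of the active Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The active Dyson Brownian motion consists of $N$ run-and-tumble particles of speed $v$ in a harmonic trap, with a logarithmic repulsion of strength $g/N$. Its steady state is not explicit. Touzo, Le Doussal and Schehr conjectured that the stationary density is the Wigner semicircle when $v^2/g\ll N$, and that at stronger activity it has a different scaling form with a $|x|^{-3}$ tail. We prove both statements for every tumbling rate, the second at the level of distribution functions, and we obtain the analogous threshold for the active Calogero--Moser model. For $N^{-1+\varepsilon}\le v^2/g\le N^{1-\varepsilon}$, we show that bulk particles have Gaussian fluctuations with an explicit covariance. For fixed parameters, the mass outside the support of the semicircle is $N^{-3/5+o(1)}$, rather than the $N^{-1/2}$ suggested by simulations. The main tool is a comparison principle for partial sums of the ordered positions, valid for convex repulsive forces.
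\end{abstract}

\section{Introduction}

A run-and-tumble particle (RTP) on the line is propelled at a velocity $\pm v$ whose sign flips at random times. Interacting RTPs form clusters even when their interaction is repulsive~\cite{CT15}, and their steady state is not a Gibbs measure. It can be computed for a pair of particles that block each other~\cite{SEB16}, but large systems of particles that cannot cross are much less well understood.

The active Dyson Brownian motion was introduced by Touzo, Le Doussal and Schehr~\cite[model II]{TLS23} as a many-body system of this kind. It is the dynamics of Dyson's log-gas with white noise replaced by telegraphic noise. The interaction has mean-field scaling and the propulsion is of order one, so one would expect a limiting density that depends on $v$. The simulations of~\cite{TLS23} indicate instead that the mean-field (Dean--Kawasaki) equation fails. They led to the conjecture that the density is the Wigner semicircle as long as $v^2/g\ll N$, and that for $v^2/g\gg N$ it lives on the scale $v/\sqrt N$ and decays like $|x|^{-3}$. Santra et al.~\cite{San24} observed the same picture for inverse-square interactions and pointed out that the tail had no theoretical explanation. The analytical evidence consists of covariances computed by linearizing around the crystalline ground state~\cite{TLS24a,TLS24b,San24}, an approximation that is only expected to be accurate for $v^2/g\lesssim1$. We refer to~\cite{Tou25} for a review. To our knowledge, no large $N$ limit theorem has been proved for these models.

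In this paper we prove the conjecture, and we determine the fluctuations in the bulk and the size of the edge region. The difficulty is that the force on a single particle is not small. Only sums of forces over consecutive particles are small relative to their number. We therefore work with the partial sums $x_1+\dots+x_k$ of the ordered positions, and show that they obey a maximum principle in which the noise enters only through its own partial sums.

Several earlier ideas are related to this one or are used below. Order-preserving synchronous couplings were applied to a pair of jamming RTPs in~\cite{GHM,Hah25}. The coordinatewise comparison principle for Dyson Brownian motion is classical~\cite{AGZ,BDLL}, but it compares the noises particle by particle. The order defined by partial sums is weak majorization, and Lemma~\ref{lem:key} is a variant of the summation by parts behind the Tomi\'c--Weyl inequality~\cite{MOA}. For the logarithmic force without noise, preservation of majorization follows from a theorem of Borcea and Br\"and\'en on real-rooted polynomials~\cite{BB10}. Partial sums are also the natural variables for sticky particles~\cite{BG98}. At strong activity we use convergence of convex gradient flows, in the spirit of~\cite{BO19}, and in the bulk we use the method of characteristics for the Stieltjes transform, as in~\cite{HL19}.

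We describe the model and state the results in the rest of this section. Section~\ref{sec:order} contains the comparison principle. Section~\ref{sec:density} treats the stationary density, Section~\ref{sec:edge} the edge and Section~\ref{sec:bulk} the bulk.

\subsection{Model}

Fix a tumbling rate $\gamma\ge0$. Let $\sigma_1,\dots,\sigma_N$ be independent stationary processes indexed by $t\in\R$, uniform on $\{\pm1\}$ and flipping at rate $\gamma$. Thus $\E\,\sigma_i(s)\sigma_i(t)=e^{-2\gamma|t-s|}$. A pair force $\varphi:(0,\infty)\to(0,\infty)$ is \emph{admissible} if it is $C^1$, convex and nonincreasing, and $\varphi(0+)=+\infty$. Set $\W=\{x\in\R^N:x_1>\dots>x_N\}$.

\begin{Def}[Trapped repulsive RTPs]
For $v>0$ and $\varphi$ admissible, the positions $x(t)\in\W$ solve
\begin{equation}\label{eq:ode}
\dot x_i=-x_i+\sum_{j>i}\varphi(x_i-x_j)-\sum_{j<i}\varphi(x_j-x_i)+f_i(t),\qquad f_i=v\sigma_i.
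\end{equation}
\end{Def}

The unit of time is chosen so that the trap has stiffness one. The two main examples are
\begin{itemize}
\item the \emph{active Dyson Brownian motion}~\cite{TLS23}, where $\varphi(y)=2g/(Ny)$ with $g>0$,
\item the \emph{active Calogero--Moser model}~\cite{San24}, where $\varphi(y)=2/y^3$.
\end{itemize}

\begin{Not}
For $0\le k\le N$ denote
\[
U_k(x)=\sum_{i\le k}x_i,\qquad I_k(x)=\sum_{i\le k<j}\varphi(x_i-x_j),\qquad S_k(t)=\sum_{i\le k}\sigma_i(t).
\]
\end{Not}

Forces among the first $k$ particles cancel, so~\eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:U}
\tfrac{d}{dt}U_k(x)=-U_k(x)+I_k(x)+U_k(f),\qquad 1\le k\le N.
\end{equation}

\begin{Prop}[Steady state]\label{prop:steady}
For $f=0$, equation~\eqref{eq:ode} has a unique equilibrium $x^*\in\W$. If $f(t)$ is any deterministic function of $\sigma(t)$, then almost surely~\eqref{eq:ode} has a unique bounded solution on $\R$. This solution is stationary and adapted, and every other solution approaches it at least as fast as $e^{-t}$.
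\end{Prop}

\begin{proof}
The drift is $-\nabla V+f$ with $\nabla^2V\ge\mathrm{Id}$ on the convex set $\W$. Hence the Euclidean distance between two solutions contracts at rate one, and so does $|\dot x|$ between tumbles. By~\eqref{eq:U}, we have $\varphi(x_k-x_{k+1})\le\sqrt N(|\dot x|+|x|+|f|)$, which rules out collisions. For $f=0$ these facts give convergence to a unique $x^*\in\W$. In general, the solution started from $x^*$ at time $-T$ satisfies
\[
|x(t)-x^*|\le\int_0^\infty e^{-\tau}|f(t-\tau)|\,d\tau,\qquad
|\dot x(t)|\le\sup|f|\,\Big(1+2\sum_{\text{tumbles }s\le t}e^{s-t}\Big).
\]
Both bounds are almost surely finite and do not depend on $T$. By contraction, these solutions converge as $T\to\infty$ to a $\W$-valued solution with the stated properties.
\end{proof}

From now on $x(t)$ is the stationary solution with $f=v\sigma$. An omitted time argument means $t=0$. We write
\[
\mu_N=\frac1N\sum_i\delta_{x_i},\qquad \mu_N^*=\frac1N\sum_i\delta_{x_i^*},\qquad n(a)=\#\{i:x_i>a\},\qquad
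\rho(dx)=\frac{\sqrt{(4-x^2)_+}}{2\pi}\,dx.
\]
The \emph{stationary density} is the measure $\E\mu_N$.

\subsection{Main results}

For probability measures with a finite mean we use the stop-loss distance
\[
d(\mu,\nu)=\sup_{a\in\R}|\Psi_\mu(a)-\Psi_\nu(a)|,\qquad \Psi_\mu(a)=\int(x-a)_+\,d\mu(x).
\]
It is complete and separable, it is bounded by the Wasserstein-1 distance, and convergence for $d$ implies weak convergence. In all limits $\gamma$ is fixed, while $v$ and $g$ may depend on $N$ unless stated otherwise.

\begin{Thm}[Semicircle law]\label{thm:sc}\mbox{}
\begin{itemize}
\item[(i)] For every admissible force and all $N$ and $v$,
\[
\frac{v}{(1+2\gamma)\sqrt{2N}}\le\E\,d(\mu_N,\mu_N^*)\le\frac{2v}{\sqrt N}.
\]
\item[(ii)] For the active Dyson Brownian motion, the stationary density of the $x_i/\sqrt g$ converges weakly to $\rho$ if and only if $v^2/(gN)\to0$.
\item[(iii)] For the active Calogero--Moser model, the stationary density of the $x_i\sqrt{2/N}$ converges weakly to $\rho$ if and only if $v/N\to0$.
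\end{itemize}
Under these conditions the rescaled empirical measures also converge to $\rho$ in probability.
\end{Thm}

The next three theorems concern the active Dyson Brownian motion. The first describes what replaces the semicircle at the threshold ($\kappa>0$) and beyond it ($\kappa=0$).

\begin{Thm}[Strongly active regime]\label{thm:strong}
Assume that $gN/v^2\to\kappa\in[0,\infty)$.
\begin{itemize}
\item[(i)] The empirical measure of the $\sqrt N x_i/v$ converges in law to a random probability measure $\nu_{\kappa,\gamma}$, whose law depends only on $\kappa$ and $\gamma$. The rescaled stationary density converges weakly to $\E\nu_{\kappa,\gamma}$.
\item[(ii)] There is a constant $A(\gamma)\in\big[\frac1{2(1+2\gamma)},\frac12\big]$, independent of $\kappa$, such that
\[
\E\nu_{\kappa,\gamma}\big((z,\infty)\big)\sim\frac{A(\gamma)}{z^2}\qquad\text{as }z\to+\infty.
\]
\end{itemize}
\end{Thm}

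Assertion (ii) is the integrated form of the $|x|^{-3}$ tail observed in~\cite{TLS23,San24}. The measure $\nu_{\kappa,\gamma}$ is constructed from a gradient flow whose forcing is white in the particle label and Ornstein--Uhlenbeck in time. It is not deterministic: by~\eqref{eq:U} with $k=N$, its mean is Gaussian with variance $1/(1+2\gamma)$.

In the semicircle regime we may take $g=1$ by scaling. At finite $N$ the density has `wings' outside $[-2,2]$, and the next theorem gives their mass and their profile.

\begin{Thm}[Edge]\label{thm:edge}
Let $g=1$ and fix $v>0$. There are $c,C>0$ such that for all large $N$ and all $0\le b\le(\log N)^{-9}$,
\[
\frac{c}{(\log N)^{10}}\min\big(b^{-1},N^{2/5}\big)\le\E\,n(2+b)\le C(\log N)^6\min\big(b^{-1},N^{2/5}\big).
\]
In particular $\E\mu_N((2,\infty))=N^{-3/5+o(1)}$. Moreover $\mathbb P(x_1>2+c)\ge c$.
\end{Thm}

The decay $N^{-1/2}$ reported from simulations in~\cite{TLS23} is therefore not the asymptotic one. The wings hold about $N^{2/5}$ particles, and the extreme particle does not converge to the edge of the semicircle. Both features are absent from the passive log-gas at fixed $\beta$.

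For $u\in[0,1]$ define $q(u)=2\cos\theta(u)$, with $\theta(u)\in[0,\pi]$, by $\rho((q(u),\infty))=u$.

\begin{Thm}[Bulk]\label{thm:bulk}
Let $g=1$ and $N^{-1/2+\varepsilon}\le v\le N^{1/2-\varepsilon}$ for some $\varepsilon>0$. The finite-dimensional distributions of
\[
\frac{\sqrt N}{v}\big(x_{\lceil uN\rceil}-q(u)\big),\qquad u\in(0,1),
\]
converge to those of the centered Gaussian process with covariance
\[
\frac1{\sin\theta\,\sin\theta'}\sum_{k\ge1}\frac{\sin k\theta\,\sin k\theta'}{k(k+2\gamma)},\qquad\theta=\theta(u),\quad\theta'=\theta(u').
\]
\end{Thm}

For $\gamma=0$ this covariance was computed for the linearized dynamics in~\cite{TLS24a}, and the computation was extended to $\gamma>0$ in~\cite{TLS24b}. Theorem~\ref{thm:bulk} shows that it is exact for the nonlinear system almost up to the threshold of Theorem~\ref{thm:sc}, far outside the weak noise regime. We do not determine $A(\gamma)$ for $\gamma>0$, nor a limit law at the edge.

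\section{Comparison of partial sums}\label{sec:order}

In this section $\varphi$ is any admissible force. Each $I_k$ is then convex on $\W$, and its gradient has the following sign property.

\begin{Lem}\label{lem:key}
Let $x\in\W$ and $e\in\R^N$. If $k$ maximizes $j\mapsto U_j(e)$ over $\{0,\dots,N\}$, then $\nabla I_k(x)\cdot e\le0$.
\end{Lem}

\begin{proof}
Set $b_i=\partial_iI_k(x)$ and $b_0=b_{N+1}=0$. We have $b_i=\sum_{j>k}\varphi'(x_i-x_j)$ for $1\le i\le k$, and $b_j=-\sum_{i\le k}\varphi'(x_i-x_j)$ for $k<j\le N$. Since $\varphi'$ is nonpositive and nondecreasing, $b_j\ge b_{j+1}$ for every $j\ne k$. Summing by parts and using $\sum_{j=0}^N(b_j-b_{j+1})=0$ gives
\[
\sum_ib_ie_i=\sum_{j=0}^N(b_j-b_{j+1})\big(U_j(e)-U_k(e)\big)\le0.\qedhere
\]
\end{proof}

For a locally Lipschitz path $y:\R\to\W$, define $\mathcal R_k[y]=\frac d{dt}U_k(y)+U_k(y)-I_k(y)$. Thus $\mathcal R_k[x]=vS_k$ and $\mathcal R_k[x^*]=0$.

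\begin{Prop}[Comparison principle]\label{prop:comp}
Let $y,\tilde y:\R\to\W$ be bounded and locally Lipschitz, and let $h\ge0$ be bounded and measurable. If $\mathcal R_k[y]\le\mathcal R_k[\tilde y]+h$ almost everywhere for all $k$, then
\[
U_k(y(t))\le U_k(\tilde y(t))+\int_0^\infty e^{-\tau}h(t-\tau)\,d\tau\qquad\text{for all $k$ and $t$.}
\]
\end{Prop}

\begin{proof}
The function $M=\max_{0\le k\le N}U_k(y-\tilde y)$ is bounded and locally Lipschitz. At almost every time, $\dot M=\frac d{dt}U_k(y-\tilde y)$ for any maximizing $k$. For such a $k$, convexity and Lemma~\ref{lem:key} give
\[
I_k(\tilde y)\ge I_k(y)-\nabla I_k(y)\cdot(y-\tilde y)\ge I_k(y).
\]
Hence $\dot M\le-M+h$, which we integrate from $-\infty$.
\end{proof}

Partial sums determine the stop-loss function through
\begin{equation}\label{eq:legendre}
N\Psi_{\mu_N}(a)=\sum_i(x_i-a)_+=\max_{0\le k\le N}\big(U_k(x)-ak\big).
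\end{equation}
Consequently, the empirical measures $\mu$ and $\tilde\mu$ of the stationary solutions with forcings $f$ and $\tilde f$ satisfy
\begin{equation}\label{eq:lip}
d(\mu(t),\tilde\mu(t))\le\frac1N\int_0^\infty e^{-\tau}\max_k\big|U_k(f-\tilde f)\big|(t-\tau)\,d\tau.
\end{equation}
This bound only uses the restoring force of the trap. The next lemma also uses that of the interaction, which is stronger near the edge.

\begin{Lem}[Two-sided barrier]\label{lem:barrier}
Let $a_1\ge\dots\ge a_N$ and set
\[
\Gamma_k=U_k(a)+I_k(x^*)-I_k(x^*+a),\qquad h(t)=\max_{0\le k\le N}\big(v|S_k(t)|-\Gamma_k\big).
\]
Then $|U_k(x(t)-x^*)|\le U_k(a)+\int_0^\infty e^{-\tau}h(t-\tau)\,d\tau$ for all $k$ and $t$.
\end{Lem}

\begin{proof}
Since $\Gamma_k=\mathcal R_k[x^*+a]$, the upper bound follows from Proposition~\ref{prop:comp}. The vector $x^*-a$ need not be ordered, so we prove the lower bound directly. Let $e=x^*-a-x$ and $M=\max_{0\le k\le N}U_k(e)$. At a maximizing $k$, we use convexity, Lemma~\ref{lem:key} and convexity again to obtain
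\[
I_k(x)-I_k(x^*)\ge-\nabla I_k(x^*)\cdot(e+a)\ge-\nabla I_k(x^*)\cdot a\ge I_k(x^*)-I_k(x^*+a).
\]
We also have $U_k(x)=I_k(x^*)-U_k(a)-M$. Therefore, almost everywhere,
\[
\dot M=U_k(x)-I_k(x)-vS_k\le-M-\Gamma_k-vS_k\le-M+h.\qedhere
\]
\end{proof}

The choice $a_i=v$ gives $h=0$, and hence the deterministic bound
\begin{equation}\label{eq:det}
|U_k(x-x^*)|\le vk.
\end{equation}

\section{Stationary density}\label{sec:density}

\subsection{Semicircle regime}

Let $\mathrm{He}_N$ be the Hermite polynomial for the weight $e^{-y^2/2}$, and let $\xi_1>\dots>\xi_N$ be the zeros of $\mathrm{He}_N(\sqrt N\,\cdot)$. The Hermite differential equation gives $\frac2N\sum_{j\ne i}(\xi_i-\xi_j)^{-1}=\xi_i$. Hence $x^*=\sqrt g\,\xi$ for the active Dyson Brownian motion. For the Calogero--Moser force one has $x^*=\sqrt{N/2}\,\xi$ by~\cite{Cal77}. The following estimate is classical, and we include a short proof at the end of this subsection.

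\begin{Lem}\label{lem:hermite}
We have $|\xi_i|<2$ and $\sup_a|\#\{i:\xi_i>a\}-N\rho((a,\infty))|\le C\log N$ for $N\ge2$. In particular, for large $N$,
\[
c(j/N)^{2/3}\le2-\xi_j\le C(j/N)^{2/3}\qquad\text{for }j\ge(\log N)^2.
\]
\end{Lem}

Let $X_i=\sqrt N x_i/v$ and $X_1^*=\sqrt N x_1^*/v$, and set $\psi_N(z)=\frac1N\E\sum_i(X_i-z)_+$. We also use the variables
\[
\bar\sigma_i=\int_0^\infty e^{-\tau}\sigma_i(-\tau)\,d\tau.
\]
They are i.i.d., symmetric and bounded by one, with variance $s^2=1/(1+2\gamma)$.

\begin{Lem}[Tail bounds]\label{lem:tail}
Let $B$ be a standard Brownian motion. For any sequence of admissible forces,
\[
\psi_N(z)\le\frac1{2(z-X_1^*)}\quad\text{for }z>X_1^*,\qquad
\liminf_{N\to\infty}\psi_N(z)\ge\E\sup_{0\le u\le1}(sB_u-zu)>0\quad\text{for }z\in\R.
\]
\end{Lem}

\begin{proof}
Translating every coordinate of $x^*$ by $b\in\R$ gives a constant path with $\mathcal R_k=bk$. By Proposition~\ref{prop:comp} and~\eqref{eq:legendre},
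\begin{equation}\label{eq:tailup}
\sum_i(x_i-x_1^*-b)_+\le\int_0^\infty e^{-\tau}\max_{0\le k\le N}\big(vS_k(-\tau)-bk\big)\,d\tau.
\end{equation}
For $\beta>0$, the sequence $e^{2\beta(S_k-\beta k)}$ is a supermartingale, so $\mathbb P(\max_k(S_k-\beta k)>y)\le e^{-2\beta y}$. Thus for $b>0$ the right side of~\eqref{eq:tailup} has mean at most $v^2/(2b)$, which is the first claim. Next, $I_k\ge0$ and~\eqref{eq:U} give $U_k(x)\ge vU_k(\bar\sigma)$. The second claim follows from~\eqref{eq:legendre}, Donsker's theorem and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
(i) The upper bound follows from~\eqref{eq:lip} with $\tilde f=0$ and Doob's inequality $\E\max_kS_k^2\le4N$. For the lower bound, letting $a\to-\infty$ shows that $d$ dominates the difference of the means. Since $I_N=0$, this difference is $v|U_N(\bar\sigma)|/N$. Khintchine's inequality gives
\[
\sqrt2\,\E|U_N(\bar\sigma)|\ge\E\Big(\sum_i\bar\sigma_i^2\Big)^{1/2}\ge\sqrt N\,\E|\bar\sigma_1|\ge\sqrt N s^2.
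\]

(ii) and (iii) Write $x^*=L\xi$, where $L=\sqrt g$ or $L=\sqrt{N/2}$. In both cases the condition reads $v/(L\sqrt N)\to0$. It is sufficient by (i) and Lemma~\ref{lem:hermite}. If it fails, then $L\le Kv/\sqrt N$ along a subsequence for some $K$, so $X_1^*\le2K$. By Lemma~\ref{lem:tail}, we can fix $z>3K$ so large that $\psi_N(3K)-\psi_N(z)$ has a positive lower limit along this subsequence. This difference is at most $(z-3K)\,\E\mu_N((3L,\infty))$. Hence the rescaled density keeps a positive mass in $(3,\infty)$ and cannot converge to $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hermite}]
The $\xi_i$ are the eigenvalues of the tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{k/N}$, $1\le k<N$. Thus $|\xi_i|<2$. The function $F(x)=\mathrm{He}_N(\sqrt Nx)e^{-Nx^2/4}$ solves $F''+QF=0$ with $Q=N^2(4-x^2)/4+N/2$. On $[-2,2]$ its Pr\"ufer phase, defined by $\tan\vartheta=\sqrt QF/F'$, satisfies
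\[
\vartheta'=\sqrt Q+\frac{Q'}{4Q}\sin2\vartheta.
\]
The zeros of $F$ are the crossings of $\pi\mathbb Z$ by $\vartheta$, which are all upward. We conclude from $\int_{-2}^2|Q'|/Q=2\log(2N+1)$ and $0\le\sqrt Q-\frac N2\sqrt{4-x^2}\le\frac12(4-x^2)^{-1/2}$.
\end{proof}

\subsection{Strongly active regime}

Let $\kappa_N=gN/v^2\to\kappa$. The rescaled positions $\sqrt Nx_i/v$ form an active Dyson Brownian motion with parameters $(\kappa_N,\sqrt N)$ in place of $(g,v)$. In this subsection we may therefore assume that $g=\kappa_N$ and $v=\sqrt N$.

Identify $\R^N$ with the functions in $\mathcal H=L^2(0,1)$ that are constant on the cells $((i-1)/N,i/N)$. Then~\eqref{eq:ode} reads $\dot X+\partial\mathcal E_N(X)\ni f$, where
\[
\mathcal E_N(X)=\frac12\|X\|^2-\frac{2\kappa_N}{N^2}\sum_{i<j}\log(X_i-X_j)\quad\text{for }X\in\W,
\]
and $\mathcal E_N=+\infty$ elsewhere. Similarly, set
\[
\mathcal E(X)=\frac12\|X\|^2-2\kappa\iint_{u<u'}\log\big(X(u)-X(u')\big)\,du\,du'\quad\text{for $X$ nonincreasing},
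\]
and $\mathcal E=+\infty$ elsewhere. The integral is omitted when $\kappa=0$. These functionals are convex and lower semicontinuous, and the closure of each domain contains $0$. The next lemma is proved at the end of the section.

\begin{Lem}[Mosco convergence]\label{lem:mosco}
If $X_N\to X$ weakly in $\mathcal H$, then $\liminf\mathcal E_N(X_N)\ge\mathcal E(X)$. For every $X\in\mathcal H$ there are $X_N\to X$ strongly with $\limsup\mathcal E_N(X_N)\le\mathcal E(X)$.
\end{Lem}

We use it through two standard results. Mosco convergence implies convergence of the resolvents of the subdifferentials~\cite[Theorem 3.66]{Att84}. If moreover $f_N\to f$ in $L^1(-T,0;\mathcal H)$, then the solutions of
\begin{equation}\label{eq:flow}
\dot X+\partial\mathcal E_N(X)\ni f_N,\qquad X(-T)=0,
\end{equation}
converge uniformly on $[-T,0]$ to the solution for $\mathcal E$ and $f$~\cite[Theorem 3.16]{Bre73}. Our forcing $\sqrt N\sigma$ is unbounded in $\mathcal H$, but~\eqref{eq:lip} allows us to smooth it first.

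\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(i) Fix $J\le N$ and cut the labels into $J$ blocks with endpoints $\lfloor jN/J\rfloor$. Let $f^J$ be obtained by averaging $\sqrt N\sigma$ over each block. Let $x^J$ be the corresponding stationary solution and $\mu_N^J$ its empirical measure. The partial sums of the two forcings differ by at most $\sqrt N$ times the largest oscillation of $S$ on a block. By Doob's $L^4$ inequality, this oscillation has mean at most $C(J(N/J)^2)^{1/4}$. So~\eqref{eq:lip} gives
\[
\E\,d(\mu_N,\mu_N^J)\le CJ^{-1/4}.
\]
Let $X_N^{J,T}$ be the value at time $0$ of the solution of~\eqref{eq:flow} with forcing $f^J$, and let $\mu_N^{J,T}$ be its empirical measure. Since $\E\|f^J(t)\|^2=J$, contraction in $\mathcal H$ yields
\[
\E\,d(\mu_N^J,\mu_N^{J,T})\le e^{-T}\,\E\|x^J(-T)\|\le e^{-T}\big(2\sqrt{\kappa_N}+\sqrt J\big).
\]
By the central limit theorem in Hilbert space, $f^J$ converges in law in $L^2(-T,0;\mathcal H)$ as $N\to\infty$. On the $j$-th interval of length $1/J$, the limit is $\sqrt J\zeta_j(t)$, where the $\zeta_j$ are independent centered Gaussian processes with covariance $e^{-2\gamma|t-t'|}$. By Skorokhod's representation and Lemma~\ref{lem:mosco}, $X_N^{J,T}$ converges in law in $\mathcal H$. Hence $\mu_N^{J,T}$ converges in law for $d$, and its limit depends only on $\kappa,\gamma,J,T$.

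Choosing first $J$ and then $T$ large shows that the laws of $\mu_N$ form a Cauchy sequence for the Prokhorov metric. They converge by completeness, and the limit depends only on $\kappa$ and $\gamma$. Weak convergence of $\E\mu_N$ follows.

(ii) By~\eqref{eq:lip}, the variables $\Psi_{\mu_N}(z)$ are bounded in $L^2$. So $\psi_N(z)$ converges to $\psi^\kappa(z):=\E\Psi_{\nu_{\kappa,\gamma}}(z)$.

We first remove the interaction. Let $x'$ be the stationary solution with the same noise and with $g'=\min(\kappa_N,1/N)$. Let $I'_k\le I_k$ be its interaction term. Then $\mathcal R_k[x']=vS_k+I_k'(x')-I_k(x')\le vS_k$. The gaps of $x'+x^*$ exceed those of $x^*$, so also
\[
\mathcal R_k[x'+x^*]=vS_k+I_k'(x')+I_k(x^*)-I_k(x'+x^*)\ge vS_k.
\]
Proposition~\ref{prop:comp} gives $U_k(x')\le U_k(x)\le U_k(x')+2\sqrt{\kappa_N}\,k$. By~\eqref{eq:legendre}, in the limit,
\begin{equation}\label{eq:sandwich}
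\psi^0(z)\le\psi^\kappa(z)\le\psi^0(z-2\sqrt\kappa).
\end{equation}

Next we remove particles. Fix $\lambda\in(0,1)$ and set $N''=\lfloor\lambda N\rfloor$. Let $x''$ be the stationary system of $N''$ particles with the same pair force as $x'$ and the forcings $\sqrt N\sigma_i$, $i\le N''$. The first $N''$ coordinates of $x'$ solve the same equation with an additional nonnegative forcing. Proposition~\ref{prop:comp} and~\eqref{eq:legendre} therefore give
\[
\frac1N\,\E\sum_{i\le N''}(x_i''-z)_+\le\frac1N\,\E\sum_{i\le N}(x_i'-z)_+.
\]
The rescaled positions of the smaller system are $\sqrt{N''/N}\,x_i''$, and its parameter $\kappa$ is zero. In the limit we obtain $\sqrt\lambda\,\psi^0(\sqrt\lambda z)\le\psi^0(z)$. Thus $z\psi^0(z)$ is nondecreasing on $(0,\infty)$, and we call its limit $A(\gamma)$. By Lemma~\ref{lem:tail} and Brownian scaling,
\[
\E\sup_{0\le u\le z^2}(sB_u-u)\le z\psi^0(z)\le\tfrac12,
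\]
so $s^2/2\le A(\gamma)\le1/2$. By~\eqref{eq:sandwich}, $\psi^\kappa(z)\sim A(\gamma)/z$ for every $\kappa$. Finally,
\[
\frac{\psi^\kappa(z)-\psi^\kappa(z+\epsilon z)}{\epsilon z}\le\E\nu_{\kappa,\gamma}\big((z,\infty)\big)\le\frac{\psi^\kappa(z-\epsilon z)-\psi^\kappa(z)}{\epsilon z}.
\]
We multiply by $z^2$, let $z\to\infty$ and then let $\epsilon\to0$.
\end{proof}

\begin{Rem}
For $\gamma=\kappa=0$, the upper bound~\eqref{eq:tailup} matches the lower bound of Lemma~\ref{lem:tail}. Spitzer's formula then gives $\psi^0(z)=\int_0^1\E(B_u/u-z)_+\,du$. The limiting stationary density is therefore $\int_0^1\sqrt{u/(2\pi)}\,e^{-uz^2/2}\,du$, which is asymptotic to $|z|^{-3}$.
\end{Rem}

\begin{proof}[Proof of Lemma~\ref{lem:mosco}]
For the first claim we may assume that $X_N\in\W$. A weakly convergent sequence of monotone functions in $L^2(0,1)$ converges almost everywhere and in $L^1$. Write $-\log y=(y-\log y)-y$. The linear part passes to the limit by $L^1$ convergence, and Fatou's lemma applies to the nonnegative part $y-\log y$. The norm is weakly lower semicontinuous.

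For the second claim we may assume that $\mathcal E(X)<\infty$. If $\kappa>0$, let $X_N$ be the cell averages of $X$. By Jensen's inequality, the interaction term of $\mathcal E_N(X_N)$ is at most $-2\kappa_N\iint\log(X(u)-X(u'))$, where the integral runs over $u<u'$ in different cells. The integrand is integrable, so this converges to the interaction term of $\mathcal E(X)$. If $\kappa=0$, use the cell averages of $X(u)-\kappa_Nu$. The same inequality bounds the interaction term by $C\kappa_N(1+|\log\kappa_N|)$, which tends to zero.
\end{proof}

\section{Edge fluctuations}\label{sec:edge}

In the last two sections $g=1$, so that $x^*=\xi$, and $N$ is large.

\begin{Not}
Set $\ell=\log N$ and $T=\ell^2$. Let $m(z)=\int(z-x)^{-1}d\rho(x)=\frac12(z-\sqrt{z^2-4})$, and define the event
\[
\Omega=\big\{|S_k(t)-S_j(t)|\le\ell\sqrt{|k-j|}\ \text{ for all $j,k$ and all }t\in[-2T,0]\big\}.
\]
\end{Not}

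Given the tumbling times, the vector $\sigma$ is uniform after each tumble. Hoeffding's inequality and a union bound give
\[
\mathbb P(\Omega^c)\le2(N+1)^2(1+2\gamma NT)e^{-\ell^2/2},
\]
which is smaller than any power of $N$. In this section $v$ is fixed, and constants depend only on $v$ and $\gamma$.

\subsection{Upper bound}

\begin{Prop}[Rigidity of partial sums]\label{prop:rigid}
Let $w_k=k^{5/6}N^{-1/3}$. On $\Omega$, for all $k$ and all $t\in[-T,0]$,
\[
|U_k(x(t)-\xi)|\le C\ell^3(\ell+w_k).
\]
\end{Prop}

\begin{proof}
We apply Lemma~\ref{lem:barrier} with $a_i=\ell^3(i^{-1}+i^{-1/6}N^{-1/3})$, for which $U_k(a)\le C\ell^3(\ell+w_k)$. Here
\[
\Gamma_k=U_k(a)+\frac2N\sum_{i\le k<j}\frac{a_i-a_j}{(\xi_i-\xi_j)(\xi_i-\xi_j+a_i-a_j)}.
\]
Each summand is increasing in $a_i-a_j$ and decreasing in $\xi_i-\xi_j$. For $k\ge1$, set
\[
J=\max\big(2k,\lceil Na_k^{3/2}\rceil\big),\qquad\omega=(J/N)^{2/3}.
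\]
Since $a_k\ge N^{-1/2}$, we have $J\ge N^{1/4}$, and $\omega$ is comparable to $\max(a_k,(k/N)^{2/3})$.

Suppose that $J\le N/2$. For $i\le k$ and $J<j\le2J$, we have $a_i-a_j\ge a_k-a_{2k}\ge ca_k$, and $\xi_i-\xi_j\le C\omega$ by Lemma~\ref{lem:hermite}. These terms alone give
\[
\Gamma_k\ge c\,\frac{kJ}N\,\frac{a_k}{\omega^2}=c\,ka_k\omega^{-1/2}.
\]
If $J>N/2$, then $\omega\ge c$, and the same bound follows from $\Gamma_k\ge U_k(a)\ge ka_k$. In both cases,
\[
\Gamma_k\ge ck\min\big(\sqrt{a_k},\,a_k(k/N)^{-1/3}\big)\ge c\ell^{3/2}\sqrt k\ge v\ell\sqrt k.
\]
On $\Omega$, the function $h$ of Lemma~\ref{lem:barrier} thus vanishes on $[-2T,0]$. It never exceeds $vN$, so the integral term is at most $vNe^{-T}\le1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:edge}]
Lemma~\ref{lem:hermite} gives $U_k(\xi)\le2k+1-cw_k^2$. On $\Omega$, Proposition~\ref{prop:rigid} then implies $U_k(x)-2k\le C\ell^6-cw_k^2$ for all $k$. We use this in~\eqref{eq:legendre}, and also at $k=n(2)$, where $U_k(x)\ge2k$. This yields
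\begin{equation}\label{eq:excess}
\sum_i(x_i-2)_+\le C\ell^6,\qquad n(2)\le C\ell^{18/5}N^{2/5}.
\end{equation}
Hence $n(2+b)\le C\ell^6\min(b^{-1},N^{2/5})$ on $\Omega$. The contribution of $\Omega^c$ to the mean is negligible.
\end{proof}

\subsection{Lower bound}

A particle at distance $y$ beyond the edge feels a net restoring force of order at most $\sqrt y$. The first $k$ particles can therefore resist a push of order $\sqrt k$ only if many of them leave $[-2,2]$. The next lemma makes the first statement precise.

\begin{Lem}[Restoring force]\label{lem:force}
Let $k\le N^{2/5}$ and $\ell^4N^{-2/5}\le b\le1$. On $\Omega$, for $t\in[-T,0]$,
\[
\tfrac d{dt}U_k(x)\ge vS_k-C\sum_{i\le k}\sqrt{\max(x_i-2,b)}.
\]
\end{Lem}

\begin{proof}
Fix $i\le k$, and set $y=\max(x_i-2,b)$ and $z=2+y$. By~\eqref{eq:det} we have $y\le C$. Since $z\ge x_i>x_j$ for $j>k$,
\[
-x_i+\frac2N\sum_{j>k}\frac1{x_i-x_j}\ge-z+\frac2N\sum_{j>k}\frac1{z-x_j}.
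\]
By~\eqref{eq:U}, it suffices to bound the right side below by $-C\sqrt y$. Convexity gives
\[
\frac1{z-x_j}\ge\frac1{z-\xi_j}+p_j(x_j-\xi_j),\qquad p_j=(z-\xi_j)^{-2}.
\]
For the first term, Lemma~\ref{lem:hermite} and $Ny^{3/2}\ge N^{2/5}$ yield
\[
-z+\frac2N\sum_{j>k}\frac1{z-\xi_j}\ge-z+2m(z)-\frac{2k+C\ell}{Ny}\ge-C\sqrt y.
\]
For the second, note that $p_j$ decreases in $j$ and that $p_j\le C(y+(j/N)^{2/3})^{-2}$. Set $p_{N+1}=0$. Summing by parts twice and using Proposition~\ref{prop:rigid}, we get
\begin{align*}
\frac1N\Big|\sum_{j>k}p_j(x_j-\xi_j)\Big|
&\le\frac{C\ell^4}N\sum_{j\ge1}(p_j-p_{j+1})(1+w_j)
\le\frac{C\ell^4}N\Big(p_1+N^{-1/3}\sum_{j\ge1}j^{-1/6}p_j\Big)\\
&\le C\ell^4\sqrt y\,\Big(\frac1{Ny^{5/2}}+\frac1{(Ny^{5/2})^{1/2}}\Big).
\end{align*}
This is at most $C\sqrt y$ because $Ny^{5/2}\ge\ell^{10}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:edge}]
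Let $\ell^4N^{-2/5}\le b\le\ell^{-9}$ and $k=\lfloor c_1/b\rfloor$, where $c_1\in(0,1)$ is a small constant. Lemma~\ref{lem:force}, the Cauchy--Schwarz inequality and~\eqref{eq:excess} give, at time $0$,
\begin{equation}\label{eq:balance}
\tfrac d{dt}U_k(x)\ge vS_k-C\sqrt{c_1k}-C\ell^3\sqrt{n(2+b)}-Ck\,1_{\Omega^c}.
\end{equation}
On $\Omega^c$ we used~\eqref{eq:U}, \eqref{eq:det} and $I_k\ge0$.

We test this inequality against $Y=(S_k)_+^2/k$. We have $\E Y=1/2$, $\E Y^2\le3$ and $\E[YS_k]\ge\sqrt{k/8}$. If $\mathcal A$ is the generator of $\sigma$, a Taylor expansion shows that $|\mathcal AY|\le4\gamma(Y+1)$. The process $Y\,U_k(x-\xi)$ is bounded and stationary, and $x$ is adapted and locally Lipschitz. Hence
\[
\E\Big[Y\,\tfrac d{dt}U_k(x)\Big]=-\E\big[U_k(x-\xi)\,\mathcal AY\big]\le C\ell^4,
\]
where we used Proposition~\ref{prop:rigid} with $w_k\le1$ on $\Omega$, and~\eqref{eq:det} on $\Omega^c$. For $c_1$ small enough, \eqref{eq:balance} therefore implies
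\[
c\sqrt k\le C\ell^3\big(\E\,n(2+b)\big)^{1/2}+C\ell^4.
\]
Since $k\ge c\ell^9$, we conclude that $\E\,n(2+b)\ge c\ell^{-6}b^{-1}$. For smaller $b$, monotonicity in $b$ gives $\E\,n(2+b)\ge c\ell^{-10}N^{2/5}$.

It remains to treat $x_1$. With $k=\lfloor N^{2/5}\rfloor$, Proposition~\ref{prop:rigid} gives $x_1(-1)\ge U_k(x(-1))/k\ge2-o(1)$ on $\Omega$. With probability $e^{-\gamma}/2$ we have $\sigma_1=1$ throughout $[-1,0]$. When both events occur, Lemma~\ref{lem:force} with $k=1$ and $b=\ell^4N^{-2/5}$ shows that $\dot x_1\ge v/2$ whenever $x_1\le2+c_2$, for some $c_2>0$. Thus $x_1(0)\ge2+\min(c_2,v/4)$.
\end{proof}

\section{Bulk fluctuations}\label{sec:bulk}

Let $v$ be as in Theorem~\ref{thm:bulk}, and set
\[
\delta=\frac v{\sqrt N}\in[N^{-1+\varepsilon},N^{-\varepsilon}],\qquad r_0=\frac{(1+v)^2\ell^4}N\le4\ell^4N^{-\varepsilon}\delta.
\]
For $\eta=\im z>0$, define the time-dependent quantities
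\[
G(z)=\frac1N\sum_i\frac1{z-x_i},\qquad\Xi(z)=\frac1N\sum_i\frac{\sigma_i}{z-x_i},\qquad\Delta(z)=\int\log(z-x)\,d(\mu_N-\rho)(x),
\]
and $D=G-m=\Delta'$. All estimates below hold on $\Omega$ and for $t\in[-T,0]$.

By~\eqref{eq:lip} and Lemma~\ref{lem:hermite}, we have $d(\mu_N,\rho)\le C\delta\ell$. This gives two a priori bounds,
\begin{equation}\label{eq:apriori}
|D(z)|\le\frac{C\delta\ell}{\eta^2},\qquad\sup_a\Big|\frac{n(a)}N-\rho((a,\infty))\Big|\le C\sqrt{\delta\ell}.
\end{equation}
The first follows from $F(x)=\int F''(a)(x-a)_+\,da$ with $F(x)=(z-x)^{-1}$. The second follows by taking difference quotients of $\Psi$ with step $\sqrt{\delta\ell}$.

The noise is controlled through the ordering of the particles. If $F$ vanishes at $\pm\infty$ and $F'$ is integrable, then
\begin{equation}\label{eq:abel}
\sum_i\sigma_iF(x_i)=\int F'(a)\,S_{n(a)}\,da.
\end{equation}
Since $\int F'=0$, we may replace $S_{n(a)}$ by $S_{n(a)}-S_{n(\operatorname{Re}z)}$. Moreover
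\[
|n(a)-n(\operatorname{Re}z)|\le|z-a|^2\sum_i|z-x_i|^{-2}=|z-a|^2\,N|\im G(z)|/\eta.
\]
With $F(x)=(z-x)^{-2}$, the definition of $\Omega$ then gives
\begin{equation}\label{eq:noise}
|\Xi'(z)|\le2\pi\ell\,\Big(\frac{|\im G(z)|}{N\eta^3}\Big)^{1/2}.
\end{equation}

\subsection{Local law}

Symmetrizing the interaction in~\eqref{eq:ode} gives $\partial_t\Delta=zG-1-G^2-G'/N-v\Xi$. Since $m^2-zm+1=0$, this reads
\[
\partial_t\Delta=(z-2m)\Delta'+R,\qquad R=-D^2-G'/N-v\Xi.
\]
Fix $\theta_0>0$, on which constants may now depend. For $\theta\in[\theta_0,\pi-\theta_0]$, consider the curve $z(r)=2\cosh(r+i\theta)$, $r>0$, and regard all quantities as functions of $(t,r)$. Along this curve, $\eta=2\sinh r\sin\theta$ and $z-2m=z'(r)$. Hence $\partial_t\Delta=\partial_r\Delta+R$, and for every realization of the noise
\begin{equation}\label{eq:duhamel}
\Delta(t,r)=\Delta(t-\tau_1,r+\tau_1)+\int_0^{\tau_1}R(t-\tau,r+\tau)\,d\tau,\qquad\tau_1\ge0.
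\end{equation}
For $r\le2$, the quantity $\eta$ is comparable to $r$, and $|z'(r)|$ is comparable to one.

\begin{Prop}[Local semicircle law]\label{prop:local}
On $\Omega$, uniformly for $\theta\in[\theta_0,\pi-\theta_0]$, $r_0\le r\le2$ and $-r\le t\le0$,
\[
|D(t,r)|\le C\beta(r),\qquad\text{where }\beta(r)=\frac{(1+v)\ell}{\sqrt{Nr}}\le\frac1\ell.
\]
\end{Prop}

\begin{proof}
Fix $\theta$ and let $\Lambda(r)=\sup\{|D(t,p)|:r\le p\le2,\ -p\le t\le0\}$. This function is continuous, and $\Lambda(1)\le C\delta\ell$ by~\eqref{eq:apriori}.

Suppose that $r\in[r_0,1]$ and $\Lambda(r)\le1$. On the region defining $\Lambda(r)$ we have $|G|\le2$. The bound $|G^{(j)}|\le j!\,|\im G|\,\eta^{-j}$ for $j\ge1$, and its analogue for $m$, give $|\partial_p^2D|\le C/p^2$ there. For $p\in[r,1]$ and $t\in[-p,0]$, we apply Taylor's formula on $[p,p+h]$ with $h=p\sqrt{\Lambda(p)}$. This segment lies in the region defining $\Lambda(p)$, so
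\[
|\partial_pD(t,p)|\le\frac{2\Lambda(p)}h+\frac{Ch}{p^2}\le\frac{C\sqrt{\Lambda(p)}}p.
\]
The final bound is trivial if $\Lambda(p)=0$. Together with~\eqref{eq:noise}, it yields
\[
|\partial_pR(t,p)|\le C\Big(\frac{\Lambda(p)^{3/2}}p+\frac1{Np^2}+\frac{v\ell}{\sqrt{Np^3}}\Big).
\]
Now differentiate~\eqref{eq:duhamel} in the second variable, and choose $\tau_1$ so that this variable reaches $1$. The path of integration stays in the same region. Since $\partial_r\Delta=z'(r)D$, we obtain
\[
\Lambda(r)\le C_0\beta(r)+C_0\int_r^1\Lambda(p)^{3/2}\,\frac{dp}p.
\]
If $\Lambda\le3C_0\beta$ on $[r,1]$, then $\Lambda(r)\le1$, and the integral is at most $C\beta(r)^{3/2}\le C\ell^{-1/2}\beta(r)$. Hence $\Lambda(r)\le2C_0\beta(r)$. By continuity, this bound propagates from $r=1$ down to $r=r_0$.
\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Fix $u\in(0,1)$ and $y\in\R$, and let $a=q(u)+y\delta$. Choose $\theta=\theta_N$ such that $\operatorname{Re}z(r_0)=a$. Then $\theta_N\to\theta(u)$.

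\emph{Step 1. From the counting function to $\Delta$.} Let $z=z(r_0)=a+i\eta$. As a point moves upward from $z$, its parameter $r$ increases and $|\cos\theta|$ decreases. Proposition~\ref{prop:local} and the trivial bound $|G(a+ih)|\le1/h$ thus give $|G(a+ih)|\le C$ at time $0$ for all $h\ge\eta$. It follows that $\mu_N([a-h,a+h])\le Ch$ for $h\ge\eta$, and a dyadic decomposition gives $\int|z-x|^{-1}d(\mu_N+\rho)\le C\ell$. Since
\[
\big|\im\log(z-x)-\pi1_{\{x>a\}}\big|\le\frac{\pi\eta}{2|z-x|},
\]
we get
\begin{equation}\label{eq:count}
\frac{n(a)}N-\rho((a,\infty))=\frac1\pi\im\Delta(0,r_0)+O(r_0\ell),\qquad r_0\ell=o(\delta).
\end{equation}

\emph{Step 2. Linearization.} For fixed $N$ the positions are bounded, so we can let $\tau_1\to\infty$ in~\eqref{eq:duhamel}. This gives $\Delta(0,r_0)=\int_0^\infty R(-\tau,r_0+\tau)\,d\tau$. The range $\tau>T$ contributes $O((1+v)e^{-T})$, because $\eta\ge ce^\tau$ there. On $[0,T]$ we use Proposition~\ref{prop:local} when $r_0+\tau\le1$ and~\eqref{eq:apriori} otherwise. The terms $D^2$ and $G'/N$ then contribute $O((1+v)^2\ell^3/N)=o(\delta)$.

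Let $\Xi^q$ be defined like $\Xi$, with $x_i$ replaced by $q_i=q(i/N)$. Apply~\eqref{eq:abel} to both configurations with $F(x)=(z-x)^{-1}$. By~\eqref{eq:apriori}, their counting functions differ by at most $CN\sqrt{\delta\ell}$. Hence
\[
v|\Xi-\Xi^q|\le C\delta\ell(\delta\ell)^{1/4}/\eta,
\]
whose integral over $\tau\in[0,T]$ is $O(\delta\ell^2(\delta\ell)^{1/4})=o(\delta)$. We have shown that, on $\Omega$,
\begin{equation}\label{eq:linear}
\im\Delta(0,r_0)=\delta Z_N+o(\delta),\qquad
Z_N=-\frac1{\sqrt N}\sum_i\int_0^\infty\sigma_i(-\tau)\,\im\frac1{z(r_0+\tau)-q_i}\,d\tau.
\end{equation}

\emph{Step 3. The Gaussian limit.} The summands of $Z_N$ are independent and centered. The $q_i$ are spaced at least $c/N$ apart, so $\frac1N\sum_i|z-q_i|^{-2}\le C/\eta$ for $\eta\ge1/N$. By Minkowski's inequality, the part of $Z_N$ coming from $\tau\le\tau_0$ has $L^2$ norm at most $C\sqrt{\tau_0}$. In the remaining part, each summand is $O(N^{-1/2})$ for fixed $\tau_0>0$. Lindeberg's theorem therefore applies, jointly for finitely many pairs $(u,y)$.

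To compute the covariance we use the expansion
\[
-\im\frac1{z(r)-x}=\sum_{k\ge1}e^{-kr}\sin(k\theta)P_k(x),\qquad P_k(2\cos\vartheta)=\frac{\sin k\vartheta}{\sin\vartheta}.
\]
The Chebyshev polynomials $P_k$ are orthonormal in $L^2(\rho)$. The limiting covariance of the parts with $\tau\ge\tau_0$ is thus
\[
\sum_{k\ge1}\sin k\theta\,\sin k\theta'\int_{\tau_0}^\infty\!\!\int_{\tau_0}^\infty e^{-k(\tau+\tau')-2\gamma|\tau-\tau'|}\,d\tau\,d\tau'
=\sum_{k\ge1}e^{-2k\tau_0}\,\frac{\sin k\theta\,\sin k\theta'}{k(k+2\gamma)}.
\]
Letting $\tau_0\to0$ shows that the variables $Z_N$ converge jointly to $Z(\theta(u))$. Here $Z$ is the centered Gaussian process whose covariance is this series with $\tau_0=0$.

Finally, $\rho((a,\infty))=u-y\delta\sin\theta(u)/\pi+o(\delta)$ and $1/N=o(\delta)$. By~\eqref{eq:count} and~\eqref{eq:linear}, on $\Omega$,
\[
x_{\lceil uN\rceil}>q(u)+y\delta\iff n(a)\ge\lceil uN\rceil\iff Z_N\ge y\sin\theta(u)+o(1).
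\]
Each $Z(\theta(u))$ is nondegenerate, so the joint distribution functions converge to those of $Z(\theta(u))/\sin\theta(u)$.
\end{proof}

\end{document}
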